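# Rigidity of discretized canonical operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $C^*$-algebra generated by $f(\tau Q)$ and $g(\tau P)$, where $f$ and $g$ are nonconstant continuous $2\pi$-periodic functions, $\tau^2/\pi$ is irrational, and one of the two operators has no eigenvalues. It is a non-commutative sphere when both functions have an axis of symmetry, and an irrational rotation algebra otherwise.

## 1. Introduction

Let $P=-i\,d/dx$ and $Q=x$ act on $L^2(\mathbb R)$. A numerical model with step size $\tau$ replaces $P$ by a difference operator, that is, by a periodic function of $\tau P$. Arveson argued in [2] that $Q$ should then be treated in the same way. For the simplest central difference he proved [1, Theorem 4.2] that

$$C^*(\sin\tau Q,\ \sin\tau P)\cong\mathcal B_{\tau^2}$$

whenever $\tau^2/\pi$ is irrational. Here $C^*(\cdot)$ denotes the generated unital $C^*$-algebra. The rotation algebra $\mathcal A_\theta$ is generated by unitaries with $VU=e^{i\theta}UV$, and the non-commutative sphere $\mathcal B_\theta$ is the fixed algebra of the flip $U\mapsto U^*$, $V\mapsto V^*$. Arveson also identified $\mathcal B_\theta$ with the universal algebra of his discretized commutation relations, and he suggested that spheres are unavoidable in numerical quantum mechanics.

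We ask what happens for an arbitrary scheme. Let $f,g$ be nonconstant continuous functions with least periods $2\pi/m$ and $2\pi/n$, where $m,n$ are positive integers. Suppose that *one* of them has all of its level sets of measure zero. We show in Theorem 4.2 that, for $\tau^2/\pi$ irrational,

$$
C^*(f(\tau Q),g(\tau P))\cong
\begin{cases}
\mathcal B_{mn\tau^2}&\text{if each of $f,g$ is a translate of an even function,}\\
\mathcal A_{mn\tau^2}&\text{otherwise.}
\end{cases}
$$

No smoothness or Diophantine condition is needed. In particular the result covers every finite difference stencil, paired with every nonconstant continuous $2\pi$-periodic function of $\tau Q$. The algebra always contains a sphere, but it need not be one: the usual fourth order difference generates the whole rotation algebra.

The condition on level sets is the exact condition on one function that allows the other to be arbitrary. If $f$ violates it, the conclusion fails for some smooth $g$. Irrationality cannot be dropped either. Both facts are proved in the Appendix. We do not classify the pairs in which both functions have level sets of positive measure.

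The spheres were introduced and analyzed in [4], [5], [6]. The closest generation result known to us, apart from [1] and [4], is that of Zhu, Fang and Shi [13, §§4, 6], who determine the algebra generated by the unitary $U$ itself and a function of $V$; see also [8]. In that situation conjugation by $U$ translates the function. No such unitary is given in our problem.

Instead we study the commutant through an uncertainty principle on the two-torus (Proposition 3.3). Cohen [7] proved an analogous principle for the finite groups $(\mathbb Z/N)^2$. We take from his paper the strategy of using polynomial multipliers and Bézout's theorem to reduce a sparse set to lines. Our sets are infinite and not periodic, so we also need bounds on the size of the multipliers. These come from a lattice point count in the manner of Jarník [10], and from the integrality of a determinant, as in Bombieri and Pila [3].

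## 2. Sparse Sets of Lattice Points

The purpose of this section is to show that a sparse array with many small moments is nearly supported on a few lines. All implied constants in this section are absolute.

Fix an integer $L\ge1$, and let $\Lambda_L=\mathbb Z^2\cap[-L,L]^2$. For a polynomial $p(z)=\sum p_\alpha z^\alpha$ in $z=(z_1,z_2)$, put

$$\|p\|=\sum|p_\alpha|L^{\alpha_1+\alpha_2}.$$

This norm is submultiplicative, and it bounds $|p|$ on $\Lambda_L$.

Let $w\in\mathbb Z^2$ be primitive, and write $|w|=|w_1|+|w_2|$. A *pencil* with direction $w$ and degree $k\geq0$ is a polynomial

$$R(z)=\frac1{k!}\prod_{l=1}^k(w\cdot z-s_l),\qquad s_l\in\mathbb R,\quad |s_l|\le|w|L.$$

Its *weight* is $\nu(R)=\sum_{l=0}^kX^l/l!$, where $X=4\pi|w|L$. The weight of a given product of pencils is the product of their weights. In every case $\|R\|\le\nu(R)$ and $1\le\nu(R)$.

If $k\le k'\le X$ and $k'>0$, then $X^l\le(X/k')^{k'}(k')^l$ for $l\le k$. Hence a single pencil satisfies

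$$\nu(R)\le(4\pi e|w|L/k')^{k'}.\tag{2.1}$$

**Lemma 2.2.** *There is an absolute constant $C_1\geq1$ with the following property. Let $0<\epsilon\le1$. Let $S\subseteq\Lambda_L$ be a nonempty set of at most $\epsilon^6L^2$ points, at most $2\epsilon L$ of which lie on any line. Then every function on $S$ is the restriction of a polynomial of degree at most $C_1\epsilon L$.*

*Proof.* Note that $\epsilon^3L\ge1$. By counting dimensions, some nonzero real polynomial $q$ of degree at most $2\epsilon^3L$ vanishes on $S$. We may assume that $q=q_1\cdots q_h$, where the $q_i$ are irreducible over $\mathbb R$, no two are proportional, and each has a zero in $S$. Let $d_i=\deg q_i$, and let $S_i$ be the set of zeros of $q_i$ in $S$.

We claim that

$$\#S_i\le C_0d_i\epsilon L$$

for an absolute constant $C_0\ge2$. For $d_i=1$ this is the hypothesis, so suppose $d_i\ge2$.

If $v\ne0$, then $q_i(z+v)$ is not proportional to $q_i(z)$. For otherwise the two would be equal, so $q_i$ would be a polynomial in a single linear form. Being irreducible of degree at least two, it would then have no real zero. By Bézout's theorem there are therefore at most $d_i^2$ points $z$ with $z,z+v\in S_i$.

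Put $r=\lceil1/\epsilon\rceil$, and cut the plane into open squares along the lines $z_1\in\frac12+r\mathbb Z$ and $z_2\in\frac12+r\mathbb Z$. By the preceding paragraph, at most $4r^2d_i^2$ points of $S_i$ share a square with another point of $S_i$.

To count the other points, we count the squares which meet $S_i$. Such a square either contains a connected component of the real curve $q_i=0$, or has a point of that curve on its boundary. A real plane curve of degree $d_i$ has at most $d_i(2d_i-1)$ components [11]. The squares meeting $\Lambda_L$ are bounded by $O(\epsilon L)$ lines, and each of these lines meets the curve at most $d_i$ times. Thus

$$\#S_i\le4r^2d_i^2+2d_i^2+O(d_i\epsilon L).$$

Since $r\le2/\epsilon$ and $d_i\le2\epsilon^3L$, the claim follows.

Let $k=\lceil2C_0\epsilon L\rceil$. The real polynomials of degree at most $k$, taken modulo $q_i$, form a space of dimension

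$$d_i(2k+3-d_i)/2>d_ik/2\ge\#S_i.$$

So some $p_i$ of degree at most $k$ vanishes on $S_i$ and is not divisible by $q_i$. The polynomial $\tilde q=\sum_ip_i\,q/q_i$ then vanishes on $S$ and is coprime to $q$. The degrees $a,b$ of $q,\tilde q$ are $O(\epsilon L)$.

We finish with the classical argument for complete intersections. Homogenize $q$ and $\tilde q$. Choose a linear form $\ell$ that vanishes at none of their finitely many common zeros in $\mathbb{CP}^2$. On the line $\ell=0$ they restrict to coprime binary forms, so by Sylvester's resultant they generate all binary forms of degree $j\ge a+b-1$. Hence every ternary form of such a degree is congruent, modulo $q$ and $\tilde q$, to $\ell$ times a form of degree $j-1$.

It follows that the dimension of the space of restrictions to $S$ of polynomials of degree at most $j$ does not increase beyond $j=a+b-2$. For large $j$ that dimension is $\#S$. ∎

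**Lemma 2.3.** *Let $M$ be an integer matrix with $N$ rows and rank $N$, and suppose $\|M\|\le H$, where $H>1$. If $\Delta$ is a complex diagonal $N\times N$ matrix, then at most $2N/5$ of its entries have modulus greater than $H^8\|M^t\Delta M\|$.*

*Proof.* Suppose that $s$ of the $N$ singular values of $M$ are less than $H^{-4}$. Since $\det MM^t$ is a positive integer, we have $1\le H^{N-s}H^{-4s}$. Thus $s\le N/5$.

Let $\Pi$ be the spectral projection of $MM^t$ belonging to the remaining singular values. The real matrix $Y=M^t(MM^t)^{-1}\Pi$ satisfies $MY=\Pi$ and $\|Y\|\le H^4$. Therefore

$$\|\Pi\Delta\Pi\|\le H^8\|M^t\Delta M\|.$$

The matrix $\Delta-\Pi\Delta\Pi$ has rank at most $2s$. If more than $2s$ entries of $\Delta$ exceeded the stated bound, some nonzero vector supported on those coordinates would lie in its kernel. That contradicts the last inequality. ∎

**Proposition 2.4.** *There are absolute constants $\epsilon_0,C>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $\eta>0$. Suppose $c:\Lambda_L\to\mathbb C$ is nonzero at no more than $\epsilon^6L^2$ points, and*

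$$\Big|\sum_zc(z)p(z)\Big|\le\eta\|p\|\qquad\text{whenever }\deg p\le C\epsilon L.\tag{2.5}$$

*Then there is a product of pencils $R$ such that*

$$\deg R\le C\epsilon L,\qquad \nu(R)\le e^{C\sqrt\epsilon L},\qquad\max_{\Lambda_L}|Rc|\le\eta\, e^{C\sqrt\epsilon L}.$$

*Proof.* Take $\epsilon_0=1/(2C_1)$. Starting with $R_0=1$ and $t_0=\eta$, we construct products of pencils $R_j$ and numbers $t_j\ge\eta\,\nu(R_j)$ such that the sets

$$S_j=\{z\in\Lambda_L:|R_j(z)c(z)|>t_j\}$$

satisfy $\#S_{j+1}\le\frac25\#S_j$. Suppose $S_j$ is nonempty, and write $\#S_j=\rho^6L^2$. Then

$$L^{-1/3}\le\rho\le(2/5)^{j/6}\epsilon.$$

Call a line *rich* if it contains more than $2\rho L$ points of $S_j$. A rich line contains at least $\rho L+1$ points of $\Lambda_L$, so the coordinates of its primitive normal vector have modulus at most $2/\rho$. There are thus at most $25\rho^{-2}$ possible directions, and at most $\rho^5L$ rich lines in each.

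Form one pencil for each direction, vanishing on the corresponding rich lines, and let $R'$ be the product of these pencils. By (2.1),

$$\deg R'\le25\rho^3L,\qquad\log\nu(R')\le25\rho^3L\log(16\pi e\rho^{-6})=O(\rho L).$$

Put $R_{j+1}=R_jR'$, $b=R_{j+1}c$, and $t'=t_j\nu(R')$. Let $S'$ consist of the points of $S_j$ that lie on no rich line. Then $|b|\le t'$ off $S'$. If $S'$ is empty, take $t_{j+1}=t'$.

Otherwise let $d=\lceil C_1\rho L\rceil\le L$, and consider the integer-valued polynomials

$$p_\alpha(z)=\binom{z_1}{\alpha_1}\binom{z_2}{\alpha_2},\qquad0\le\alpha_1,\alpha_2\le d.$$

Their norms are at most $H_0=(2eL/d)^{2d}=\exp O(\sqrt\rho L)$. By Lemma 2.2, the matrix $M=(p_\alpha(z))$, with rows indexed by $z\in S'$, has rank $\#S'$.

Let $\Delta$ be the diagonal matrix with entries $b(z)$, $z\in S'$. Apply (2.5) to $R_{j+1}p_\alpha p_\beta$ and subtract the terms with $z\notin S'$. This bounds the entries of $M^t\Delta M$:

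$$\Big|\sum_{z\in S'}b(z)p_\alpha(z)p_\beta(z)\Big|\le\big(1+(2L+1)^2\big)H_0^2\,t'.$$

Since $\sqrt\rho L\ge L^{5/6}$, fixed powers of $2L+1$ are also $\exp O(\sqrt\rho L)$. So there is $H=\exp O(\sqrt\rho L)$, with $H>1$, such that $\|M\|\le H$ and $\|M^t\Delta M\|\le Ht'$. Put $t_{j+1}=H^9t'$. Lemma 2.3 gives $\#S_{j+1}\le\frac25\#S'$, which completes the step.

Eventually $S_j$ is empty, and we take $R=R_j$. Summed over all steps, $\sum\rho=O(\epsilon)$ and $\sum\sqrt\rho=O(\sqrt\epsilon)$. Hence $\deg R=O(\epsilon L)$ and

$$\nu(R)\le t_j/\eta=\exp O(\sqrt\epsilon L).$$

We used (2.5) only in degrees $O(\epsilon L)$. None of these implied constants depends on $C$, so a sufficiently large $C$ has the required properties. ∎

## 3. An Uncertainty Principle

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $g\in C(\mathbb T)$ be nonconstant, possibly complex-valued. Its least period is $2\pi/m$ for some integer $m\ge1$. We call $g$ *reflective* if $g(2a-x)\equiv g(x)$ for some $a$. Fixing such an axis $a$ when there is one, we define

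$$
g^\sharp(x)=\begin{cases}2\cos m(x-a)&\text{if $g$ is reflective,}\\ e^{imx}&\text{otherwise.}\end{cases}\tag{3.1}
$$

The function $g$ is constant on the level sets of $g^\sharp$, so it is a continuous function of $g^\sharp$. Put

$$E(g)=\{(x,y)\in\mathbb T^2:g(x)=g(y)\},\qquad\Omega=\mathbb T^2\setminus E(g),\qquad W=\mathbb T^2\setminus E(g^\sharp).$$

The set $E(g^\sharp)$ consists of the circles $m(x-y)\in2\pi\mathbb Z$ and, in the reflective case, the circles $m(x+y-2a)\in2\pi\mathbb Z$. The larger set $E(g)$ may fill almost all of the torus.

A *geodesic* is a circle $\{\xi+tw:0\le t\le2\pi\}$ with $w\in\mathbb Z^2$ primitive. It is *diagonal* if $w=(\pm1,\pm1)$.

**Lemma 3.2.**

(i) *Every geodesic contained in $E(g)$ is diagonal and is contained in $E(g^\sharp)$.*

(ii) *Some compact set $K_0\subseteq\Omega$ meets every geodesic that is not diagonal.*

(iii) *Every component of $W$ meets $\Omega$.*

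*Proof.* Suppose $g(x+tw_1)=g(y+tw_2)$ for all $t$. Neither $w_1$ nor $w_2$ vanishes, because $g$ is nonconstant. Comparing least periods gives $|w_1|=|w_2|$. If $w_1=w_2$, then $x-y$ is a period of $g$. If $w_1=-w_2$, then $g$ is reflective and $x+y-2a$ is a period. This proves (i).

For (ii) we argue as in [7]. A geodesic with direction $w$ passes within $2\pi/\max|w_i|$ of every point. A closed disc in $\Omega$ therefore handles all but finitely many directions. Let $\Omega_r=\{(x,y):|g(x)-g(y)|>r\}$. For each remaining nondiagonal $w$, the nested open sets $\Omega_r+\mathbb Rw$, $r>0$, cover $\mathbb T^2$ by (i). So one of them is all of $\mathbb T^2$, and we add the closure of that $\Omega_r$ to $K_0$.

For (iii), lift $W$ to $\mathbb R^2$. Its components are strips or squares, and the closure of each contains a horizontal segment of length $2\pi/m$. If such a segment lay in $E(g)$, then $g$ would be constant. ∎

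A *pseudomeasure* on $\mathbb T^2$ is a distribution $\kappa$ with bounded Fourier coefficients. We define its *spectral density* to be

$$\limsup_{L\to\infty}\frac{\#\{z\in\Lambda_L:\hat\kappa(z)\ne0\}}{(2L+1)^2}.$$

**Proposition 3.3.** *For every compact $K\subseteq W$ there is $\delta>0$ such that every pseudomeasure supported in $E(g)$, with spectral density less than $\delta$, vanishes on the interior of $K$.*

Before giving the proof, we explain how smallness propagates along geodesics. Write $D=-i\nabla$. Let $R$ be a pencil with direction $w$ and degree $k$, and let $R^{(l)}$ be the pencil formed from its first $l$ linear factors. For a trigonometric polynomial $G$ and $|t|\le2\pi$, we have

$$|G(\xi+tw)|\le\sum_{l<k}(2\pi)^l|R^{(l)}(D)G(\xi)|+(2\pi)^k\sup_{0\le s\le1}|R(D)G(\xi+stw)|.\tag{3.4}$$

Indeed, the functions $u_l(t)=l!\,R^{(l)}(D)G(\xi+tw)$ satisfy $|(e^{-is_lt}u_{l-1})'|=|u_l|$. Hence

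$$|u_{l-1}(t)|\le|u_{l-1}(0)|+\Big|\int_0^t|u_l|\Big|,$$

and iteration gives (3.4). Note also that $\sum_{l<k}(2\pi)^l\|R^{(l)}\|\le\nu(R)$.

Now let $L=L_j\to\infty$, and let $F=F_j$ be trigonometric polynomials with frequencies in $\Lambda_{L}$. We suppress the index $j$. Call $F$ *negligible* on $X\subseteq\mathbb T^2$ if there is $\gamma>0$ such that, for all large $j$,

$$|p(D)F(\xi)|\le e^{-\gamma L}\|p\|\qquad(\xi\in X,\ \deg p\le\gamma L).\tag{3.5}$$

Let $N(F)$ be the union of the open sets on which $F$ is negligible. Then $F$ is negligible on each compact subset of $N(F)$.

**Lemma 3.6.** *Let $R$ be a sequence of pencils of degree $o(L)$ with a fixed direction $w$. Then $N(F)\subseteq N(R(D)F)$. If a closed segment in the direction $w$ lies in $N(R(D)F)$ and meets $N(F)$, then it lies in $N(F)$.*

*Proof.* By (2.1) we have $\nu(R)=e^{o(L)}$, which gives the first assertion.

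All sufficiently small translates of the segment lie in a fixed compact subset of $N(R(D)F)$ and meet a fixed compact subset of $N(F)$. Choose a constant $\gamma$ that serves for both sets. Apply (3.4) to $G=p(D)F$, where $\deg p\le\gamma L/2$. On all of these translates we obtain

$$|p(D)F|\le\big(\nu(R)+(2\pi)^{\deg R}\big)e^{-\gamma L}\|p\|\le e^{-\gamma L/2}\|p\|$$

for large $j$. ∎

*Proof of Proposition 3.3.* Suppose the assertion is false. Then there are pseudomeasures $\kappa_j$ supported in $E(g)$, with $|\hat\kappa_j|\le1$ and spectral density less than $1/j$, none of which vanishes on the interior of $K$.

We smooth them with the de la Vallée Poussin kernel

$$k_L=16^L\binom{2L}{L}^{-2}\beta^L,\qquad\beta(x,y)=\tfrac14(1+\cos x)(1+\cos y).$$

The normalizing factor is at most $(2L+1)^2$. The Fourier coefficients of $k_L$ lie in $[0,1]$, vanish off $\Lambda_L$, and tend pointwise to $1$. Thus $\kappa_j*k_L\to\kappa_j$ as distributions when $L\to\infty$. We may therefore choose $L=L_j\ge j$ so that $F=\kappa_j*k_L$ has at most $9L^2/j$ nonzero coefficients and

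$$\sup_K|F|\ge1/L.$$

We will contradict this inequality by proving that $W\subseteq N(F)$.

*Step 1: $\Omega\subseteq N(F)$.* Let $X\subseteq\Omega$ be compact. Choose a smooth function $\chi$ which equals $1$ near $E(g)$ and whose support is disjoint from $X$. We have $0\le\beta<1$ away from the origin of $\mathbb T^2$. So there are $r>0$ and $0<\sigma<1$ such that

$$|\beta(\xi+\zeta-\xi')|\le\sigma$$

for $\xi\in X$, $\xi'\in\operatorname{supp}\chi$, and $\zeta\in\mathbb C^2$ with $|\zeta_1|,|\zeta_2|\le r$.

Uniformly in $j$, we have $|\kappa_j(\Phi)|\le\sum|\hat\Phi|=O(\|\Phi\|_{C^2})$. Hence the entire extension of $F$ satisfies

$$F(\xi+\zeta)=\kappa_j\big(\chi\,k_L(\xi+\zeta-\cdot)\big)=O(L^4\sigma^L).$$

When $\alpha_1+\alpha_2\le rL$, we have $\alpha_1!\,\alpha_2!\,r^{-\alpha_1-\alpha_2}\le L^{\alpha_1+\alpha_2}$. Cauchy's estimates now give (3.5) on $X$.

*Step 2: an approximate differential equation.* Let $K_0$ be as in Lemma 3.2, let $\gamma$ satisfy (3.5) on $K_0$, and fix $\xi_0\in K_0$. The array $c(z)=\hat F(z)e^{iz\cdot\xi_0}$ satisfies $\sum c(z)p(z)=p(D)F(\xi_0)$.

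For large $j$, Proposition 2.4 therefore applies with $\epsilon=(9/j)^{1/6}$ and $\eta=e^{-\gamma L}$. It gives products of pencils $R$ with

$$\deg R=o(L),\qquad\nu(R)=e^{o(L)},\qquad\|R(D)F\|_\infty\le e^{-\gamma L+o(L)}.$$

*Step 3: removal of the nondiagonal pencils.* Write $R=R_0R_1\cdots R_h$. Here $R_0$ is the product of the pencils with diagonal directions, and $R_1,\dots,R_h$ are the other nonconstant pencils, so that $h\le\deg R$. Put $G_l=(R_0\cdots R_l)(D)F$.

For $l\geq1$, every geodesic in the direction of $R_l$ meets $K_0$. So (3.4) and (3.5) give

$$\|G_{l-1}\|_\infty\le\nu(R)e^{-\gamma L}+(2\pi)^{\deg R_l}\|G_l\|_\infty.$$

Iterating, we obtain

$$\|G_0\|_\infty\le(2\pi)^{\deg R}\big(h\,\nu(R)e^{-\gamma L}+\|G_h\|_\infty\big)\le e^{-\gamma L+o(L)}.$$

A product of pencils with one direction is a multinomial coefficient times a single pencil. Hence $R_0=\lambda R_+R_-$, where $|\lambda|\ge1$ and $R_\pm$ are pencils of degree $o(L)$ with directions $(1,\pm1)$.

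Any $G$ with frequencies in $\Lambda_L$ satisfies $\|p(D)G\|_\infty\le(2L+1)^2\|p\|\,\|G\|_\infty$. Consequently

$$N\big(R_+(D)R_-(D)F\big)=\mathbb T^2.$$

*Step 4: the diagonal directions.* Let $\xi\in W$. By Lemma 3.2(i), the geodesic through $\xi$ in the direction $(1,1)$ meets $\Omega$, and $\Omega\subseteq N(F)\subseteq N(R_-(D)F)$. Applying Lemma 3.6 to the pencils $R_+$ and the functions $R_-(D)F$, we find that $\xi\in N(R_-(D)F)$. The same argument with the two directions exchanged gives $\xi\in N(R_+(D)F)$.

A further application of Lemma 3.6 shows that any diagonal segment in $W$ which meets $N(F)$ lies in $N(F)$. Any two points of a component of $W$ are joined, within that component, by finitely many diagonal segments. Each component meets $\Omega$ by Lemma 3.2(iii). Thus $W\subseteq N(F)$. ∎

## 4. Spheres and Tori

Throughout this section $\theta/\pi$ is irrational, and $U,V$ are unitaries with $VU=e^{i\theta}UV$. For a bounded Borel function $f$ on $\mathbb T$, we write $f[U]$ for the result of applying $e^{ix}\mapsto f(x)$ to $U$. For $U=e^{i\tau Q}$ and $V=e^{i\tau P}$ we have

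$$\theta=\tau^2,\qquad f[U]=f(\tau Q),\qquad g[V]=g(\tau P).$$

Call $f\in C(\mathbb T)$ *diffuse* if all of its level sets have measure zero. Equivalently, $f(\tau Q)$ has no eigenvalues.

**Proposition 4.1.** *If $f\in C(\mathbb T)$ is diffuse and $g\in C(\mathbb T)$ is nonconstant, then $g^\sharp[V]$ belongs to $\mathcal C=C^*(f[U],g[V])$.*

*Proof.* Let $C^*(U,V)$ act in its universal representation. Every bounded linear functional on it is then ultraweakly continuous. By the bicommutant and Hahn–Banach theorems, $\mathcal C''\cap C^*(U,V)=\mathcal C$. It therefore suffices to show that each $T\in\mathcal C'$ commutes with $g^\sharp[V]$.

We first observe that if $X,Y\subseteq\mathbb T$ are closed and $X\times Y$ misses $E(f)$, then

$$1_X[U]\,T\,1_Y[U]=0.$$

Indeed, $f(X)$ and $f(Y)$ are disjoint compact sets. A continuous function equal to $1$ on the first and $0$ on the second, applied to $f[U]$, gives an operator commuting with $T$. The same observation holds with $g,V$ in place of $f,U$.

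For vectors $\zeta,\zeta'$, define a pseudomeasure $\kappa$ by

$$\kappa(\Phi)=\sum_{k,l}\hat\Phi(k,l)\,\langle V^kTV^l\zeta',\zeta\rangle.$$

Then $\kappa(\phi\otimes\psi)=\langle\phi[V]T\psi[V]\zeta',\zeta\rangle$ for smooth $\phi,\psi$. By the observation, $\kappa$ is supported in $E(g)$.

We claim that $\kappa$ is in fact supported in $E(g^\sharp)$. Let $K\subseteq W$ be compact, and take $\delta$ from Proposition 3.3. The closed set $E(f)$ is null by Fubini's theorem. So for some $r>0$, the closed set

$$E_r=E(f)+[-r,r]^2$$

has normalized Haar measure less than $\delta$.

Suppose first that $\zeta,\zeta'$ lie in the ranges of $1_I[U]$ and $1_{I'}[U]$, where $I\ni x_0$ and $I'\ni y_0$ are closed arcs of length at most $r$. We have

$$\hat\kappa(k,l)=\langle TV^{-l}\zeta',V^k\zeta\rangle,\qquad V^k1_I[U]V^{-k}=1_{I-k\theta}[U].$$

If $\hat\kappa(k,l)\ne0$, the observation shows that $(I-k\theta)\times(I'+l\theta)$ meets $E(f)$. Hence

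$$(x_0-k\theta,\ y_0+l\theta)\in E_r.$$

By Weyl's equidistribution theorem, the spectral density of $\kappa$ is less than $\delta$. So $\kappa$ vanishes on the interior of $K$. Arbitrary vectors are finite sums of vectors localized in this way, so the same conclusion holds for all $\zeta,\zeta'$. Since $K$ was arbitrary, the claim follows.

Put $h(x,y)=g^\sharp(x)-g^\sharp(y)$. A compactly supported distribution of order $s$ annihilates any smooth function whose derivatives up to order $s$ vanish on its support [9, Theorem 2.3.3]. Thus $h^N\kappa=0$ for some $N$.

Call a unimodular multiple of a character of $\mathbb T^2$ a *monomial*. The identities

$$s-t=s(1-t/s),\qquad s+s^{-1}-t-t^{-1}=s(1-t/s)\big(1-1/(st)\big)$$

show that $h$ is a monomial times one or two factors of the form $1-u$, with $u$ a monomial.

If $\mu$ is a pseudomeasure and $(1-u)^2\mu=0$, then $u^k\mu=\mu-k(1-u)\mu$ for every $k\geq1$. The Fourier coefficients of the left side are bounded independently of $k$, so $(1-u)\mu=0$. Repeated use of this fact reduces $h^N\kappa=0$ to $h\kappa=0$. In particular,

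$$\big\langle(g^\sharp[V]T-Tg^\sharp[V])\zeta',\zeta\big\rangle=\kappa(h)=0$$

for all $\zeta,\zeta'$. ∎

**Theorem 4.2.** *Let $f,g\in C(\mathbb T)$ be nonconstant, with least periods $2\pi/m$ and $2\pi/n$. Assume that at least one of them is diffuse.*

(i) *Suppose $f$ and $g$ are reflective, with axes $a$ and $b$. Put $u=e^{-ima}U^m$ and $v=e^{-inb}V^n$. Then*

$$C^*(f[U],g[V])=C^*(u+u^*,v+v^*)\cong\mathcal B_{mn\theta}.$$

(ii) *In every other case,*

$$C^*(f[U],g[V])=C^*(U^m,V^n)\cong\mathcal A_{mn\theta}.$$

*Proof.* Let $\mathcal C=C^*(f[U],g[V])$. Exchanging $U$ and $V$ only changes the sign of $\theta$, so we may assume that $f$ is diffuse. Proposition 4.1 gives $g^\sharp[V]\in\mathcal C$.

The function $g^\sharp$ is itself diffuse. Applying the proposition again, with the roles of $U$ and $V$ exchanged, we obtain

$$f^\sharp[U]\in C^*(g^\sharp[V],f[U])\subseteq\mathcal C.$$

Since $f$ and $g$ are continuous functions of $f^\sharp$ and $g^\sharp$, it follows that

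$$\mathcal C=C^*(f^\sharp[U],g^\sharp[V]).$$

In case (i) these two generators are $u+u^*$ and $v+v^*$, and $vu=e^{imn\theta}uv$. For an irrational rotation algebra $C^*(u,v)$, these elements and the identity generate the fixed algebra of the flip; see [4], or [1, §3 and Lemma 4.5]. This proves (i).

If neither function is reflective, the generators are $U^m$ and $V^n$. Suppose exactly one is reflective, say $g$, and define $v$ as in (i). Then $\mathcal C$ contains $U^m$, $v+v^*$, and

$$U^{-m}(v+v^*)U^m=e^{imn\theta}v+e^{-imn\theta}v^*.$$

Since $e^{2imn\theta}\ne1$, it contains $v$. This proves (ii). ∎

The two alternatives are not isomorphic, because $K_1(\mathcal A_{mn\theta})=\mathbb Z^2$ by [12], while $\mathcal B_{mn\theta}$ is an AF-algebra by [6]. For central differences, the alternative can be read from the stencil.

**Corollary 4.3.** *Let $\tau^2/\pi$ be irrational. Let $\phi(x)=\sum_{k=1}^rc_k\sin kx$ be nonzero, and put $m=\gcd\{k:c_k\ne0\}$. If $k/m$ is odd whenever $c_k\ne0$, then*

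$$C^*(\phi(\tau Q),\phi(\tau P))\cong\mathcal B_{m^2\tau^2}.$$

*Otherwise this algebra equals $C^*(e^{im\tau Q},e^{im\tau P})\cong\mathcal A_{m^2\tau^2}$.*

*Proof.* The function $\phi$ is diffuse and has least period $2\pi/m$. Since it is odd, $a$ is an axis precisely when $\phi(x-2a)\equiv-\phi(x)$. This means that $e^{2ika}=-1$ whenever $c_k\ne0$.

These equations imply $e^{4ima}=1$. They then force $e^{2ima}=-1$, and every $k/m$ must be odd. Conversely, if every $k/m$ is odd, then $a=\pi/(2m)$ is an axis. ∎

*Remarks.* The choice $\phi=\sin$ gives the algebra of [1]. The fourth order central difference has symbol $\phi(x)=(8\sin x-\sin2x)/6$, and it gives all of $\mathcal A_{\tau^2}$.

The theorem also applies to the two terms of a discretized Hamiltonian. Let $P_\tau=\tau^{-1}\sin\tau P$ and $Q_\tau=\tau^{-1}\sin\tau Q$. Let $\psi$ be any continuous potential which is nonconstant on $[-1/\tau,1/\tau]$. Both $\sin^2x$ and $\psi(\tau^{-1}\sin x)$ are reflective, and the first is diffuse. If the second has least period $2\pi/m$, then

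$$C^*(P_\tau^2,\psi(Q_\tau))\cong\mathcal B_{2m\tau^2}.$$

Finally, every algebra in Theorem 4.2 contains $\mathcal B_{mn\theta}$, either as the whole algebra or as the fixed algebra of an automorphism of order two. In this sense the discretized commutation relations of [1] are present in every scheme covered by the theorem.

## Appendix: Failure of the Dichotomy

We first show that, for $\theta/\pi$ irrational, *a function $f\in C(\mathbb T)$ is diffuse if and only if $C^*(f[U],g[V])$ is simple for every nonconstant $g\in C(\mathbb T)$.* One direction follows from Theorem 4.2, since irrational rotation algebras and their spheres are simple [4].

For the other direction, suppose $f$ is constant on a closed set $X$ of normalized measure $|X|>0$. Choose a proper closed arc $Y$ with $|X|+|Y|>1$, and a nonconstant smooth real function $g$ vanishing on $Y$. In the tracial representation of $\mathcal A_\theta$, both $U$ and $V$ have Haar distribution. Hence

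$$\operatorname{tr}\big(1_X[U]\wedge1_Y[V]\big)\ge|X|+|Y|-1>0.$$

A unit vector in the range of this projection is a common eigenvector of the normal operators $f[U]$ and $g[V]$. It defines a character of $C^*(f[U],g[V])$ which annihilates $g[V]\ne0$. The algebra is therefore not simple, so it is neither of the algebras in Theorem 4.2.

Now let $\theta/\pi$ be rational. Let $q$ be the order of $e^{i\theta}$, and let $U,V$ generate the universal algebra $\mathcal A_\theta$. Take

$$f(x)=g(x)=(1+\cos x)\sin qx.$$

The frequencies $q$ and $q+1$ both occur. As in the proof of Corollary 4.3, this function is diffuse, has least period $2\pi$, and is not reflective. The conclusion of Theorem 4.2 would thus say that $f[U]$ and $g[V]$ generate $\mathcal A_\theta$.

If $q\ge2$, the clock and shift matrices give a representation of $\mathcal A_\theta$ onto $M_q(\mathbb C)$ in which $U^q=V^q=1$. Both $f[U]$ and $g[V]$ vanish in this representation. If $q=1$, then $\mathcal A_\theta=C(\mathbb T^2)$, and the two generators do not separate $(0,0)$ from $(\pi,0)$. So the conclusion fails at every rational value of $\theta/\pi$.
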